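# In-Phase Superpositions as the Lightest Expansions in Coherent States: Lines, Bohr–Sommerfeld Circles and Discrete Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khan, Chaturvedi, Mukunda and Simon used Pancharatnam's notion of being in phase to single out coherent state expansions of position, momentum, Fock and squeezed vacuum states. We derive their prescription from a variational principle that applies to every state with an absolutely convergent expansion: minimize the total modulus of the coefficients. In any number of modes, two terms of a minimizer at distance $2\sin(\theta/2)$ are out of phase by at most $\theta-\sin\theta$, and this bound is sharp. For one mode, either all minimizers are discrete sums, or there is exactly one and it is an in-phase superposition along a straight line or a circle of area $2\pi n$. Conversely, every such superposition is the unique minimizer for the state it produces. Other analytic Bohr–Sommerfeld loops miss the minimum by an exponentially small fraction. We also find all single-mode pure states whose $Q$ function is maximal along a curve, and compute the robustness of nonclassicality of all two-component cat states. For spin $j$, a minimizer lies on a quantized circle or has at most $\max(1,4j-4)$ terms.

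## I. INTRODUCTION

A vector has just one expansion in an orthonormal basis. Coherent states give up this uniqueness in exchange for a picture in phase space. The same vector can be spread over the whole plane, over a curve, or over a discrete set, and any account of interference in phase space must choose among these possibilities.

Geometry suggests one way to choose: ask that neighbouring terms be in phase in the sense of Pancharatnam [1]. Economy suggests another: ask that the sum of the moduli of the coefficients, which we call the weight, be as small as possible. This paper shows that the second requirement implies the first, and that it also determines which curves can carry the expansion.

### A. Precedents

Khan, Chaturvedi, Mukunda and Simon [2] obtained in-phase representations of position eigenstates, momentum eigenstates and the squeezed vacuum along straight lines, and of the Fock state $|n\rangle$ along the circle of area $2\pi n$. For the three families of eigenstates they verified that the $Q$ function is maximal on the curve of superposition. In each case a one-parameter family of curves is chosen beforehand, and the phase condition selects one member.

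Khan [3] extended the construction to eigenstates of Lie group generators. He noted that, among concentric circles, the in-phase one represents $|n\rangle$ with the smallest prefactor. He also conjectured a general link between in-phase orbits and maxima of $Q$. Superpositions along general Bohr–Sommerfeld submanifolds are well understood semiclassically [4–6]. These works do not compare an in-phase expansion with all other expansions of the same vector.

The least weight is related to the robustness of nonclassicality, studied by Regula, Lami, Ferrari and Takagi [7,8]. They computed the robustness of Fock states and the squeezed vacuum. For even and odd cat states they gave bounds, and checked numerically that the upper bound is tight in the even case. The different problem of minimizing the number of terms is treated in [9].

Several of our tools are borrowed. Dual certificates for minimization over measures are standard in super-resolution [10]. The reflection argument of Section III B comes from the theory of Schwarz functions [11]. Our count of maxima for spin uses the method of Khavinson and Neumann [12]. The number of global maxima in that setting was compared with Euler's bound on the faces of a polyhedron by Aulbach, Markham and Murao [13].

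### B. Structure of the paper and summary

Section II defines the weight and recalls the duality that governs it. It proves that in-phase superpositions along lines and quantized circles, with arbitrary nonnegative amplitudes, are the unique expansions of least weight (Theorem 1). It then solves the problem for any superposition of two coherent states (Theorem 2).

Section III contains the main results: a sharp bound on the relative phase of two terms in an expansion of least weight (Theorem 3), and the classification of such expansions for one mode (Theorem 5). It also treats the maxima of $Q$ (Theorem 4) and the conjecture of [3].

Section IV applies the method to the robustness of nonclassicality, to general closed curves (Theorem 6), and to spin coherent states (Theorem 7). Section V lists what remains open.

## II. COHERENT STATES, IN-PHASE SUPERPOSITIONS AND THEIR WEIGHTS

### A. Coherent states and the Pancharatnam phase

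With $z=x+iy=(q+ip)/\sqrt2$ we have
$$
|z\rangle=e^{-|z|^2/2}e^{z\hat a^\dagger}|0\rangle,\qquad
\langle u|z\rangle=e^{-|u-z|^2/2+i\,\mathrm{Im}(\bar uz)},\qquad
\int\frac{d^2z}{\pi}|z\rangle\langle z|=1. \tag{2.1}
$$
Distances are measured in $z$, and areas with $dq\,dp$. The displacements $D(\xi)$ and the phase space rotations generate unitary operators that permute the coherent states up to phases. We call these *motions*.

The Pancharatnam phase between $\psi_1$ and $\psi_2$ is $\arg\langle\psi_1|\psi_2\rangle$, taken in $(-\pi,\pi]$. An *in-phase superposition* along a curve $z(s)$ is
$$
\int e^{i\omega(s)}|z(s)\rangle\,dw(s),\qquad d\omega=-\mathrm{Im}(\bar z\,dz), \tag{2.2}
$$
where $w$ is a finite nonnegative measure. On a closed curve we require $e^{i\omega}$ to be single valued. This is the Bohr–Sommerfeld condition that the enclosed area lie in $2\pi\mathbb Z$. Up to a motion and a constant phase, the in-phase superpositions along lines and circles are
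$$
\int_{-\infty}^{\infty}|x\rangle\,dw(x),\qquad
\int_0^{2\pi}e^{-int}\,|\sqrt n\,e^{it}\rangle\,dw(t),\quad n=1,2,\dots \tag{2.3}
$$
Here $|x\rangle$ is the coherent state with real label $x$.

### B. Weights and witnesses

An *expansion* of $\psi$ is a finite complex measure $\mu$ with $|\psi\rangle=\int|z\rangle\,d\mu(z)$. Its *weight* is the total variation $\|\mu\|$, and $W(\psi)$ denotes the infimum of the weights. From (2.1) and $\int|\langle u|z\rangle|\,d^2u=2\pi$,
$$
\frac1{2\pi}\int|\langle z|\psi\rangle|\,d^2z\le W(\psi)\le\frac1\pi\int|\langle z|\psi\rangle|\,d^2z. \tag{2.4}
$$
Thus $\psi$ has an expansion exactly when the square root of $Q(z)=|\langle z|\psi\rangle|^2/\pi$ is integrable. These vectors form Feichtinger's space [14], which we denote by $\mathcal H_1$. It contains all Schwartz wave functions, and $W$ is a norm on it.

The infimum is attained. A minimizing sequence has a weak* convergent subsequence, and the weight cannot increase in the limit. The limit still represents $\psi$, because each function $z\mapsto\langle u|z\rangle$ is continuous and vanishes at infinity. We call a minimizer a *lightest expansion*.

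A *witness* is a function
$$
G(z)=e^{-|z|^2/2}g(z),\qquad g\ \text{entire},\qquad |G|\le1, \tag{2.5}
$$
and its *contact set* is $E_G=\{z:|G(z)|=1\}$. Motions act on witnesses by $g(z)\to g(e^{it}z)$ and $g(z)\to g(z+\xi)e^{-\bar\xi z-|\xi|^2/2}$. We need three facts.

**(a) Every witness gives a lower bound.** For $0<\eta<1$, the function $e^{-|z|^2/2}g(\eta z)$ is bounded in modulus by $e^{-(1-\eta^2)|z|^2/2}$. It therefore equals $\langle\phi_\eta|z\rangle$ for some Hilbert space vector $\phi_\eta$ [15]. By dominated convergence,
$$
G[\psi]:=\int G\,d\mu=\lim_{\eta\to1}\langle\phi_\eta|\psi\rangle \tag{2.6}
$$
is independent of the expansion $\mu$. Hence $|G[\psi]|\le W(\psi)$. We say that $G$ *certifies* $\psi$ if $G[\psi]=W(\psi)$.

**(b) Every $\psi\in\mathcal H_1$ is certified by some witness.** The Hahn–Banach theorem gives a linear functional $\Lambda$ on $\mathcal H_1$ with $|\Lambda|\le W$ and $\Lambda\psi=W(\psi)$. By (2.4) and $L^1$ duality, $\Lambda\chi=\int\beta(u)\langle u|\chi\rangle\,d^2u$ for some bounded function $\beta$. Then
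$$
G(z)=\Lambda|z\rangle=e^{-|z|^2/2}\int\beta(u)\,e^{-|u|^2/2+\bar uz}\,d^2u
$$
is a witness, and Fubini's theorem gives $G[\psi]=\Lambda\psi$.

**(c) A certifying witness fixes the support and the phases.** If $G$ certifies $\psi$, every lightest expansion satisfies $\int G\,d\mu=\|\mu\|$. Since $|G|\le1$, this forces
$$
d\mu=\overline{G(z)}\,dw(z),\qquad w\ge0\ \text{ supported in }E_G. \tag{2.7}
$$
Conversely, if an expansion has the form (2.7) for some witness $G$, then $G[\psi]=\|\mu\|$. By (a), it is lightest and $G$ certifies $\psi$.

### C. Lines and quantized circles

Consider the witnesses
$$
G_{\rm line}(z)=e^{(z^2-|z|^2)/2},\qquad G_n(z)=(e/n)^{n/2}z^ne^{-|z|^2/2}. \tag{2.8}
$$
The first has modulus $e^{-y^2}$ and equals $1$ on its contact set, the real axis. The second has contact set $z=\sqrt n\,e^{it}$, where it equals $e^{int}$. Both expansions (2.3) therefore have the form (2.7) and are lightest. By (c), any other lightest expansion of the same vector can differ only in $w$.

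But the vector determines $w$. On the line,
$$
e^{y^2/2}\langle iy|\psi\rangle=\int e^{-ixy}e^{-x^2/2}\,dw(x),
$$
and Fourier transforms determine finite measures. On the circle, the Fock components are
$$
\langle k|\psi\rangle=e^{-n/2}\frac{n^{k/2}}{\sqrt{k!}}\int e^{i(k-n)t}\,dw(t). \tag{2.9}
$$
The values $k\ge n$ give half the Fourier coefficients of $w$, and the reality of $w$ gives the rest. We have proved:

**Theorem 1.** *Every in-phase superposition along a straight line, or along a circle of area $2\pi n$, is the unique lightest expansion of the vector it produces.*

In particular, the representations of Fock states, displaced Fock states and the squeezed vacuum in [2] are strictly lighter than all other expansions of those states. The representations of position and momentum eigenstates have infinite weight, but each finite segment of them is lightest.

### D. A preparatory exercise: two coherent states

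Let $|\psi\rangle=c_1|z_1\rangle+c_2|z_2\rangle$ with $c_1c_2\ne0$ and $z_1\ne z_2$. Put
$$
\ell=|z_1-z_2|,\qquad \delta=\arg\big(\bar c_1c_2\langle z_1|z_2\rangle\big).
$$
Exchanging the labels if necessary, we take $0\le\delta\le\pi$. The numbers $\ell$, $\delta$ and $|c_2/c_1|$ determine $\psi$ up to a motion and a constant factor. Define $\vartheta\in[0,\pi]$ by
$$
\vartheta-\sin\vartheta=\delta. \tag{2.10}
$$

**Case I: $\ell\ge2\sin(\vartheta/2)$.** If $\delta=0$, Theorem 1 applies to the line through the two points. Otherwise set
$$
\rho=\frac{\ell}{2\sin(\vartheta/2)}\ge1,\qquad y_0=\rho\cos\frac\vartheta2,\qquad \tau=1-\rho^{-2},
$$
and move the points to $z_{1,2}=\mp\ell/2+iy_0$. Take
$$
g(z)=Cz\exp\!\big[\tau(z^2/2-2iy_0z)\big],\qquad
|G|^2\propto |z|^2e^{-|z|^2/\rho^2}\,e^{-2\tau(y-y_0)^2}. \tag{2.11}
$$
The radial factor is maximal on $|z|=\rho$, and the last factor on $y=y_0$. Both conditions hold at $z_1$ and $z_2$. For suitable $C$, then, $G$ is a witness with both points in $E_G$.

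On the line $y=y_0$ the exponent in $g$ has imaginary part $-\tau xy_0$. The Pancharatnam phase between the vectors $\overline{G(z_j)}|z_j\rangle$ is therefore
$$
\arg G(z_1)-\arg G(z_2)+\mathrm{Im}(\bar z_1z_2)=\vartheta+\tau\ell y_0-\ell y_0=\vartheta-\sin\vartheta=\delta .
$$
With a suitable phase for $C$, the two-term expansion has the form (2.7) and is lightest. It is the only lightest expansion. For $\rho>1$ this holds because $E_G=\{z_1,z_2\}$, and for $\rho=1$ it follows from Theorem 1.

**Case II: $\ell<2\sin(\vartheta/2)$.** Suppose first that $z_1,z_2$ lie inside the unit circle. For $\zeta=e^{it}$ we have $|\zeta-z_j|^2=(\zeta-z_j)(1-\bar z_j\zeta)/\zeta$. The residue theorem gives
$$
\begin{aligned}
\int_0^{2\pi}\frac{dt}{2\pi}\frac{e^{-it}|e^{it}\rangle}{|e^{it}-z_1|^2|e^{it}-z_2|^2}
&=\frac{e^{-1/2}}{2\pi i}\oint\frac{e^{\zeta\hat a^\dagger}|0\rangle\,d\zeta}{\prod_j(\zeta-z_j)(1-\bar z_j\zeta)}\\
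&=\frac1{z_2-z_1}\left[\frac{\kappa(z_2)\,|z_2\rangle}{1-\bar z_1z_2}-\frac{\kappa(z_1)\,|z_1\rangle}{1-\bar z_2z_1}\right],
\end{aligned} \tag{2.12}
$$
where $\kappa(z)=e^{(|z|^2-1)/2}/(1-|z|^2)$. The left side is an in-phase superposition on the circle of area $2\pi$.

We now place the points so that the right side has the same $\delta$ and $|c_2/c_1|$ as $\psi$. For $z_{1,2}=x+iy\mp\ell/2$, its ratio of moduli is $\kappa(z_2)/\kappa(z_1)$ and its Pancharatnam phase is
$$
P(x,y)=\pi-\ell y-2\arctan\frac{\ell y}{1+\ell^2/4-x^2-y^2}. \tag{2.13}
$$
Regard $P$ as a function on the half disc $x^2+y^2<1+\ell^2/4$, $y\ge0$. For fixed $x$ it decreases strictly in $y$, from $\pi$ to a negative limit. Hence $P=\delta$ has a unique solution $y(x)$, which is continuous and even in $x$.

Write $\ell=2\sin(\theta/2)$ with $0<\theta<\vartheta$. Then $P(0,\cos(\theta/2))=\theta-\sin\theta<\delta$, so $y(0)<\cos(\theta/2)$. At $x=0$ both points are therefore inside the unit circle, and the ratio is $1$.

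As $x$ increases along this graph, there is a first value $x_*>0$ at which $|z_2|=1$. The point $z_1$ stays inside the circle for $0\le x\le x_*$, since $|z_1|^2=|z_2|^2-2\ell x$. The ratio thus tends to infinity as $x\to x_*$, and takes every value in $[1,\infty)$. Negative $x$ gives the reciprocal values.

So $\psi$ is a multiple of (2.12) after a motion, and Theorem 1 applies. In summary:

**Theorem 2.** *If $\ell\ge2\sin(\vartheta/2)$, the unique lightest expansion of $c_1|z_1\rangle+c_2|z_2\rangle$ is this two-term sum. Otherwise the unique lightest expansion is the in-phase integral (2.12), up to a motion and a constant factor, along a circle of area $2\pi$ enclosing both points.*

## III. PHASE SPACE REPRESENTATIONS OF LEAST WEIGHT FOR GENERAL STATES

### A. Lightest expansions are in phase

In this subsection we allow $M$ modes, so that $z\in\mathbb C^M$ and the motions include unitary mixing of the modes. Section II B is unchanged, except that the constants in (2.4) are raised to the power $M$.

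Let $G$ certify $\psi$. By (2.7), every lightest expansion is a nonnegative combination of the *terms* $\overline{G(z)}|z\rangle$ with $z\in E_G$. Take two such points. A motion brings both to the first coordinate axis, and the restriction of $G$ to that axis is a single-mode witness. By (c), the sum of the two terms is itself a lightest expansion. It must therefore fall under Case I of Theorem 2, which bounds its phase.

Further, $|G|$ is stationary at each point of $E_G$. This gives
$$
\partial_jg=\bar z_j\,g,\qquad d\log G=i\,\mathrm{Im}(\bar z\cdot dz)\qquad\text{on }E_G. \tag{3.1}
$$
So $\overline G$ is exactly the phase factor of (2.2) along any piecewise smooth curve in $E_G$, and it is single valued. On a smooth submanifold of $E_G$, the exterior derivative of (3.1) gives $\sum_jdq_j\wedge dp_j=0$.

**Theorem 3.** *In any number of modes, let two terms of a lightest expansion lie at distance $\ell=2\sin(\theta/2)$, with $0<\theta\le\pi$. Their Pancharatnam phase satisfies*
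$$
|\delta|\le\theta-\sin\theta=\ell^3/6+O(\ell^5). \tag{3.2}
$$
*The terms are in phase along every piecewise smooth curve in the support, and every closed such curve obeys $\oint p\cdot dq\in2\pi\mathbb Z$. Every smooth submanifold of the support is isotropic, and so has dimension at most $M$.*

The bound (3.2) is an area, namely that of the segment cut by a chord of length $\ell$ from the smallest Bohr–Sommerfeld circle. It is attained for every $\theta$ by the terms $e^{-it}|e^{it}\rangle$ of the one-photon state. It also applies to discrete expansions, where there is no curve along which to impose (2.2).

### B. The curves that can occur

We return to one mode. Let $g\not\equiv0$ be any entire function, and put
$$
r=g'/g,\qquad \tilde r(z)=\overline{r(\bar z)}.
$$
The critical points of $e^{-|z|^2}|g|^2$ at which $g\neq0$ are the solutions of
$$
r(z)=\bar z. \tag{3.3}
$$
Suppose that distinct solutions $z_k$ converge to a point $z_0$. Then $r$ is not constant. The values $r(z_k)$ are bounded, so $z_0$ is not a pole and lies in the connected open set $U=\{g\ne0\}$.

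The function $\tilde r\circ r$ is meromorphic on $U$ and fixes each $z_k$. By the identity theorem,
$$
\tilde r(r(z))=z\qquad\text{on }U. \tag{3.4}
$$
Thus $r$ is injective on $U$. It has at most one pole, since all large values are taken near each pole. By the Casorati–Weierstrass theorem it has no essential singularity at infinity. So $r$ is rational of degree one.

A displacement replaces $r(z)$ by $r(z+\xi)-\bar\xi$ and translates the solutions of (3.3). There are two possibilities.

- If $r$ has a pole, move it to the origin. Then $r=n/z+b$, where the positive integer $n$ is the order of the zero of $g$. Letting $z\to0$ in (3.4) gives $b=0$. Hence $g\propto z^n$.
- If $r$ has no pole, move $z_0$ to the origin. Then $r=bz$, and (3.4) gives $|b|=1$. A rotation makes $b=1$. Hence $g\propto e^{z^2/2}$.

Apply this to $\langle\psi|z\rangle=e^{-|z|^2/2}g(z)$, noting that $e^{z^2/2}$ corresponds to the non-normalizable position eigenstate with $q=0$, rotated by a right angle.

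**Theorem 4.** *The solutions of (3.3) have no finite accumulation point unless, up to a motion, $g\propto z^n$ with $n\geq1$ or $g\propto e^{z^2/2}$. In particular, the only normalizable pure states whose $Q$ function is maximal along a curve are the displaced Fock states with $n\ge1$.*

If quadrature eigenstates are admitted, the examples of this phenomenon found in [2] are, up to motions, the complete list.

### C. The classification

Let $G$ certify a nonzero $\psi\in\mathcal H_1$. Every point of $E_G$ solves (3.3). If $E_G$ has a finite accumulation point, Theorem 4 shows that $G$ is one of the witnesses (2.8), up to a motion and a constant phase. Combining this with (2.7) and Theorem 1 gives our main result.

**Theorem 5.** *Every nonzero single-mode vector with $\int\sqrt Q\,d^2z<\infty$ has a lightest expansion, and at least one of the following holds.*

1. *The lightest expansion is unique and is an in-phase superposition along a straight line.*
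2. *The lightest expansion is unique and is an in-phase superposition along a circle of area $2\pi n$, for an integer $n\ge1$.*
3. *All lightest expansions are sums $\sum_jw_je^{i\omega_j}|z_j\rangle$, with $w_j\ge0$, over one set $\{z_j\}$ without finite accumulation points. They share the same phases $\omega_j$, and their terms obey (3.2).*

*Conversely, every superposition of type 1 or 2 is lightest.*

We add three comments.

**(a)** No Hamiltonian, orbit or family of curves was assumed. The line, the circle and the phase condition all follow from minimizing the weight. The Bohr–Sommerfeld integer appears as the order of a zero of the witness, which explains why the area is exactly $2\pi n$ with no half-integer correction.

**(b)** In the third case the admissible sequences $(w_j)$ form a convex set. It is compact under termwise convergence, by the weak* argument of Section II B. The function $\sum_jw_j^2$ is strictly convex and lower semicontinuous, so it has exactly one minimizer there. With this rule for breaking ties, every vector in $\mathcal H_1$ has one preferred expansion, and the choice commutes with motions. This answers the selection question of [2] for all such vectors.

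**(c)** Infinite discrete sums do occur. Take the squeezed one-photon state $\hat a^\dagger e^{\tau\hat a^{\dagger2}/2}|0\rangle$ with $0<\tau<1$. Its Bargmann function $ue^{\tau u^2/2}$ is not of exponential type, so none of its expansions has bounded support. This excludes circles and finite sums. If it were of type 1, uniqueness and parity would force the line through the origin. Then (2.3) would give $\langle0|\psi\rangle\ne0$, which is false. Its lightest expansions are therefore infinite series, although its classical orbit is an ellipse.

### D. The Q function of a generator eigenstate

Khan [3] conjectured that the $Q$ function of an eigenstate of a generator $\hat T$, with eigenvalue $t_0$, is maximal on an in-phase orbit. This means an orbit with $\langle z|\hat T|z\rangle=t_0$, which must also have quantized geometric phase if it is closed. The stationarity used in (3.1) proves this for normalizable eigenstates whenever the maximum is attained. The mechanism is familiar in geometric quantization [16].

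Let the coherent states be normalized multiples of a holomorphic family $v$, permuted smoothly up to phases by $e^{-is\hat T}$. Suppose that $\hat T\phi=t_0\phi$ and that $|\langle\phi|v\rangle|^2/\langle v|v\rangle$ has a nonzero maximum at $|z\rangle$. Stationarity gives
$$
\langle\phi|\chi\rangle=\langle\phi|z\rangle\langle z|\chi\rangle
$$
for every $\chi$ in the complex span of $v$ and its first derivatives at that point. The vector $\chi=\hat T|z\rangle$ lies in this span, so $\langle z|\hat T|z\rangle=t_0$. If the orbit closes at $s_0$, the in-phase transport $e^{is_0(t_0-\hat T)}|z\rangle$ is a multiple of $|z\rangle$. Taking the overlap with $\phi$ shows that the multiple is $1$.

The conjecture also asserts the converse, that averaging over such an orbit gives a state with $Q$ maximal there. This is false. Take two modes, $\hat T=\hat n_1+2\hat n_2$ and $t_0=1$. Every orbit with $|z_1|^2+2|z_2|^2=1$ and $z_1\ne0$ is in phase, has area $2\pi$, and averages to a nonzero multiple of the Fock state $|1,0\rangle$. But $Q\propto|z_1|^2e^{-|z_1|^2-|z_2|^2}$ is maximal only where $z_2=0$.

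## IV. SOME APPLICATIONS OF THE FORMALISM

### A. Exact robustness of nonclassicality

The robustness $R(\psi)$ of a unit vector is the infimum of the $\lambda$ for which $|\psi\rangle\langle\psi|\le\lambda\sigma$, with $\sigma$ in the closed convex hull of the coherent state projectors [7]. For $\psi\in\mathcal H_1$,
$$
R(\psi)=W(\psi)^2. \tag{4.1}
$$
Relations of this kind are known [8], and the proof here is short. If $\mu$ is lightest, the Cauchy–Schwarz inequality gives $|\psi\rangle\langle\psi|\le W^2\sigma$ with $\sigma=W^{-1}\int|z\rangle\langle z|\,d|\mu|$. Conversely, any admissible $\lambda$ satisfies $|\langle\phi_\eta|\psi\rangle|^2\le\lambda$ for the vectors in (2.6). Taking a certifying witness and letting $\eta\to1$ gives $W^2\le\lambda$.

Theorem 1 now evaluates $R$ for every state of the form (2.3). These families include the Fock and squeezed states treated in [7]. In the following examples, $R$ refers to the normalized state.

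**(a) All two-component cat states.** For $|\psi\rangle=c_1|z_1\rangle+c_2|z_2\rangle$, Theorem 2 gives
$$
R=\frac1{\langle\psi|\psi\rangle}\times
\begin{cases}(|c_1|+|c_2|)^2,&\ell\ge2\sin(\vartheta/2),\\[2pt]
e\,\max_\xi|\langle1|D(\xi)|\psi\rangle|^2,&\ell<2\sin(\vartheta/2).\end{cases} \tag{4.2}
$$
Here and below, $|1\rangle$ is the one-photon state. The second line holds because $G_1(z)=\sqrt e\,\langle1|z\rangle$, every displacement of $G_1$ is a witness, and one of them certifies $\psi$ up to a phase.

For the even and odd cats $|\alpha\rangle\pm|-\alpha\rangle$ with $\alpha>0$, we have $\vartheta=0$ and $\vartheta=\pi$ respectively. For the odd cat with $\alpha<1$, (2.12) with $z_{1,2}=\mp\alpha$ shows that the circle is centred at the origin. Hence
$$
R_+=\frac2{1+e^{-2\alpha^2}},\qquad
R_-=\begin{cases}\dfrac{e\,\alpha^2}{\sinh\alpha^2},&\alpha<1,\\[8pt]\dfrac2{1-e^{-2\alpha^2}},&\alpha\ge1.\end{cases} \tag{4.3}
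$$
The upper bound $2/(1\pm e^{-2\alpha^2})$ of [7] is thus exact for every even cat, and exact for the odd cat precisely when $\alpha\ge1$.

**(b) All superpositions of the vacuum and one photon.** Put $z_1=z_2=\sqrt s$, with $0\le s<1$, in the contour integral of (2.12). The residue at the double pole is proportional to
$$
\Big(\hat a^\dagger+\frac{2\sqrt s}{1-s}\Big)D(\sqrt s)|0\rangle=D(\sqrt s)\big(|1\rangle+b|0\rangle\big),\qquad b=\frac{\sqrt s\,(3-s)}{1-s}.
$$
As $s$ runs over $[0,1)$, $b$ increases from $0$ to $\infty$. A rotation supplies any phase of $b$. Every state $|1\rangle+b|0\rangle$ is therefore of type 2 with $n=1$. From (2.9) its weight is $e^{(1-s)/2}(1+s)/(1-s)$, so
$$
R=\frac{e^{1-s}(1+s)^2}{(1-s)^2+s(3-s)^2}. \tag{4.4}
$$
Since $\hat a^\dagger|\alpha\rangle=D(\alpha)(|1\rangle+\bar\alpha|0\rangle)$, this also gives the robustness of every single-photon-added coherent state, with $b=|\alpha|$.

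### B. Other closed curves

Theorem 5 excludes most of the Bohr–Sommerfeld loops of the semiclassical theory. We now show that they come very close to being lightest.

Let $\gamma$ be a regular real-analytic Jordan curve of area $2\pi$, traversed anticlockwise, so that $\gamma_n=\sqrt n\,\gamma$ has area $2\pi n$. Near $\gamma$ there is a holomorphic function $S$, the Schwarz function, with $S(z)=\bar z$ on $\gamma$ [11]. Since $\oint_\gamma S\,dz=2\pi i$, the function
$$
h(z)=\exp\Big(\tfrac12|z_0|^2+\int_{z_0}^zS(u)\,du\Big),\qquad z_0\in\gamma,
$$
is single valued in an annular neighbourhood of $\gamma$.

Put $\Phi=\log|h|-|z|^2/2$. Both $\Phi$ and its gradient vanish on $\gamma$, and its Laplacian is $-2$. Its second normal derivative on $\gamma$ is therefore $-2$, and $\Phi\le-\frac12\mathrm{dist}(z,\gamma)^2$ in a smaller neighbourhood. Choose a smooth cutoff $0\le\chi\le1$ that is supported there and equals $1$ near $\gamma$. Set
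$$
f(z)=\chi(z/\sqrt n)\,h(z/\sqrt n)^n,\qquad F=e^{-|z|^2/2}f.
$$
Then $|F|\le1$, with equality on $\gamma_n$. On $\gamma_n$ we also have $f'=\bar zf$, so $\overline F$ is the phase factor of (2.2), as in (3.1). Since $\bar\partial\chi$ vanishes near $\gamma$,
$$
e^{-|z|^2/2}|\bar\partial f|\le C_0e^{-cn},
$$
with $C_0,c>0$ depending only on $\gamma$.

To make $f$ entire we subtract a weighted Cauchy integral, of the kind used in [17]:
$$
v(z)=\frac1\pi\int\frac{e^{(z-u)\bar u}}{z-u}\,\bar\partial f(u)\,d^2u,\qquad\bar\partial v=\bar\partial f.
$$
The identity $|e^{(z-u)\bar u}|\,e^{-|z|^2/2}=e^{-|z-u|^2/2}e^{-|u|^2/2}$ gives
$$
e^{-|z|^2/2}|v|\le\epsilon:=\sqrt{2\pi}\,C_0e^{-cn}.
$$
Hence $G=e^{-|z|^2/2}(f-v)/(1+\epsilon)$ is a witness. For $|\psi\rangle=\int_{\gamma_n}\overline F\,|z\rangle\,dw$ it gives $\mathrm{Re}\,G[\psi]\ge\|w\|(1-\epsilon)/(1+\epsilon)$.

Finally, suppose this expansion is lightest and $w$ has infinite support. By Theorem 5, $\gamma_n$ meets a line or circle in infinitely many points. By analyticity it is then a circle.

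**Theorem 6.** *There are constants $C,c>0$, depending only on $\gamma$, such that every in-phase superposition along $\gamma_n$ satisfies*
$$
(1-Ce^{-cn})\,\|w\|\le W(\psi)\le\|w\|. \tag{4.5}
$$
*The second inequality is strict if $\gamma$ is not a circle and $w$ has infinite support.*

By (4.1), this determines the robustness of all these states up to an exponentially small relative error.

### C. Spin coherent states

For spin $j=N/2\ge1/2$, the coherent states are
$$
|z\rangle=(1+|z|^2)^{-N/2}\sum_{k=0}^N\binom Nk^{1/2}z^k\,|j,j-k\rangle,
$$
together with $|j,-j\rangle$ at $z=\infty$. The space is finite dimensional and the sphere is compact, so every vector has a lightest expansion. The witnesses are the functions $G(z)=\langle\phi|z\rangle$ with $|G|\le1$. The Hahn–Banach theorem again supplies a certifying witness, and (2.7) holds as before.

It remains to count the maxima of $Q=|g|^2/(1+|z|^2)^N$, where $g\not\equiv0$ is a polynomial of degree at most $N$. Rotate a zero of $Q$ to infinity and put
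$$
r=\frac{g'}{Ng-zg'},\qquad\text{so that}\qquad \partial\log Q=\frac{N\,(r-\bar z)}{(1+zr)(1+|z|^2)}. \tag{4.6}
$$
The rational function $r$ has degree $d\le N-1$.

At a local maximum we have $g\ne0$ and $g'/g=N\bar z/(1+|z|^2)$, which gives $r=\bar z$. At such a point,
$$
\partial^2\log Q=\frac{Nr'}{(1+|z|^2)^2},\qquad\partial\bar\partial\log Q=-\frac N{(1+|z|^2)^2}.
$$
The Hessian is negative semidefinite only if $|r'|\le1$. Each local maximum is thus a fixed point of the map $A(z)=\overline{r(z)}$. It is also a fixed point of the rational map $A^2=\tilde r\circ r$, with multiplier $|r'|^2\in[0,1]$.

Suppose $d\ge2$. We argue as in [12], using Fatou's theorem [18]: for a rational map of degree at least two, a fixed point whose multiplier has modulus less than $1$, or equals $1$, is the limit of the orbit of a critical point. If $u$ is critical for $A^2$, then $u$ or $A(u)$ is critical for $r$. So each local maximum is the limit of the $A$-orbit of a critical point of $r$. There are at most $2d-2\le2N-4$ critical points, and an orbit has only one limit.

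If $d=0$, there is at most one maximum. The same holds if $d=1$ and $A^2$ is not the identity, because two distinct fixed points of such a Möbius map have reciprocal multipliers different from $1$.

In the remaining case $A$ is an anticonformal involution with a fixed point, and hence a reflection in a circle. By (4.6), $Q$ is stationary and nonzero at infinitely many points of this circle. Rotate the circle to $|z|=\rho$. Then $zg'/g=N\rho^2/(1+\rho^2)$ at infinitely many points, and so identically. It follows that $g\propto z^n$, where $n=N\rho^2/(1+\rho^2)$ is an integer. The terms in (2.7) are $e^{-int}|\rho e^{it}\rangle$, up to a constant phase. They are in phase, since $\langle z|\,d\,|z\rangle=in\,dt$ on this circle.

**Theorem 7.** *The $Q$ function of a pure spin-$j$ state has at most $\max(1,4j-4)$ local maxima, unless the state is a rotated $|j,m\rangle$ with $|m|<j$. For every spin-$j$ vector, either all lightest expansions are in-phase superpositions along one Bohr–Sommerfeld circle, or all are supported on one set of at most $\max(1,4j-4)$ points.*

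The bound is attained for $N=4,6,12$. Place the zeros of the witness at the vertices of a regular tetrahedron, octahedron or icosahedron. Its contact set is a union of orbits of the rotation group that avoid the vertices. The smallest such orbit consists of the $2N-4$ face centres, so these form the whole contact set. Giving each a positive weight in (2.7) produces a lightest expansion with $2N-4$ terms.

## V. CONCLUDING REMARKS

The in-phase prescription of [2] follows from asking for the expansion with the least total weight. This requirement makes sense for every vector with an absolutely convergent expansion. It forces nearby terms to be in phase up to a sharp area bound, and it yields the Bohr–Sommerfeld condition without any dynamics. For one mode, the lines and circles of [2] are the only curves it allows. The function that is always maximal on the support of the expansion is the modulus of the witness. For a displaced Fock state this is proportional to $\sqrt Q$.

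Three questions remain open. We have not decided whether the lightest single-mode expansion is always unique in the discrete case, which would make the rule for breaking ties unnecessary. For several modes, Theorem 3 restricts the possible supports but does not classify them. Finally, vectors outside $\mathcal H_1$ have no expansion of finite weight, and would need a local version of the principle.
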